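# Convexity and comparison of option prices with jumps: a short proof in the strike variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekström and Tysk proved that a one-dimensional martingale jump-diffusion preserves convexity if its jump size is convex where positive and concave where negative. They deduced that prices of convex claims increase with the volatility, the jump size and the jump intensity. We prove both statements at once, including infinite jump activity, by examining the strike at which a difference of smoothed call prices is largest. The proof needs no regularity theory and never approximates the model.

## 1. The theorem

Let $(Z,m)$ be a $\sigma$-finite measure space. A *model* $(\beta,\phi,\lambda)$ is the equation

$$
dX_t=\beta(X_{t-},t)\,dW_t+\int_Z\phi(X_{t-},t,z)\,\big(N(dt,dz)-\lambda(t)\,dt\,m(dz)\big),\qquad t\le T.
$$

Here $W$ is a Brownian motion and $N$ is a Poisson random measure with intensity $\lambda(t)\,dt\,m(dz)$. Every model is assumed to satisfy the following.

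**(A)** The coefficients are measurable, $\lambda\ge0$ is bounded, and $\phi$ is continuous in $x>0$. Solutions started in $(0,\infty)$ stay there. For all $x,y>0$ and all $t$,

$$
\beta(x,t)^2+\int\phi(x,t,z)^2\,m(dz)\le Cx^2,
$$

$$
|\beta(x,t)-\beta(y,t)|^2+\int|\phi(x,t,z)-\phi(y,t,z)|^2\,m(dz)\le C|x-y|^2 .
$$

Both the finite-activity assumptions (M1)–(M4) and the general assumptions (G1)–(G4) of [ET1] imply (A). The Ekström–Tysk condition is:

**(E)** For each $(t,z)$, the function $\phi(\cdot,t,z)$ is convex on every interval where it is positive, and concave on every interval where it is negative.

We write $(\tilde\beta,\tilde\phi,\tilde\lambda)\preceq(\beta,\phi,\lambda)$ if $|\tilde\beta|\le|\beta|$, $\tilde\lambda\le\lambda$, and $\phi/\tilde\phi\ge1$ wherever $\tilde\phi\ne0$.

For a convex $g:(0,\infty)\to\mathbb R$, put $u(x,s)=E_{x,s}\,g(X_T)\in(-\infty,\infty]$. Define $\tilde u$ in the same way for a second model.

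**Theorem 1** ([ET1, Theorems 4.4, 4.5, 5.1 and 6.1]). *Let $g$ be convex.*

1. *If $\phi$ satisfies* (E), *then $u(\cdot,s)$ is convex for every $s\le T$.*
2. *If $(\tilde\beta,\tilde\phi,\tilde\lambda)\preceq(\beta,\phi,\lambda)$ and either $\phi$ or $\tilde\phi$ satisfies* (E), *then $\tilde u\le u$.*

In [ET1] it is also assumed that the coefficients are continuous in time, that $g$ has polynomial growth, and that the jumps have moments of all orders. The last two assumptions make $u$ finite. We need none of the three.

### Previous proofs

The original proof [ET1] works with the backward equation. For smooth finite-activity models it obtains $u\in C^{4,1}$ from viscosity theory and parabolic regularity. It then uses one maximum principle for $u_{xx}$ and another for $u-\tilde u$. The general case follows by approximating the coefficients, truncating the jumps, and applying a stability theorem for stochastic equations. I know of no other proof of Theorem 1 at full strength. The related arguments are as follows.

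* **With jumps.** Bergenthum and Rüschendorf [BR] and Pagès [P] propagate convexity through Euler schemes, assuming convex coefficients. Theorem 1 assumes no convexity of $\beta$. Bian and Guan [BG] study the backward approach for fully nonlinear equations. Kolokoltsov [K] gives generator criteria, in terms of put–call duality, for smooth coefficients and jump kernels.
* **Without jumps.** There are classical proofs by PDE [BGW], stochastic flows [EJS] and coupling [H]. Jourdain and Pagès [JP] treat Lipschitz coefficients using truncated Euler schemes. The recent elementary proof of Backhoff, Ley and Unterberger [BLU] iterates the resolvent of a time-homogeneous diffusion. It then uses further approximations for time dependence and degeneracy, and treats comparison separately.

### What is new

The contribution is the proof in Sections 2 and 3. One maximum argument gives both parts of Theorem 1. It handles diffusion and jumps together, and it does not distinguish finite from infinite activity. Only the call payoff is smoothed.

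Section 4 recovers the remaining convexity theorem of [ET1], that "locally convexity preserving" models preserve convexity. It also gives a necessary and sufficient condition in the finite-activity case without differentiability assumptions.

Three ingredients are borrowed:

* the forward equation for call prices, due to Dupire [D] (see Bentata and Cont [BC] for jumps);
* the mollifier of Yamada and Watanabe [YW];
* the observation that convexity follows from comparison with a two-point initial law, used for example in [BR, JP].

The new step is that this mollifier commutes with the forward equation up to a *uniformly* small error. The maximum principle therefore applies directly to the given model.

### Standard facts used

Put $a=\beta^2/2$ and

$$
L_tf(x)=a(x,t)f''(x)+\lambda(t)\int\big[f(x+\phi)-f(x)-\phi f'(x)\big]\,m(dz),\qquad \phi=\phi(x,t,z).
$$

Under (A), a solution started at time $s$ from a bounded initial value is a martingale with $E\sup_tX_t^2<\infty$. For $f\in C^2$ with $f'$ and $f''$ bounded, Itô's and Taylor's formulas give

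$$
Ef(X_t)=Ef(X_s)+\int_s^tE\,L_\tau f(X_\tau)\,d\tau,\qquad |L_tf(x)|\le C'x^2\|f''\|_\infty . \tag{1}
$$

See [Ap, Chapters 4 and 6]. This is all the stochastic calculus we use. We also use one fact about convex functions.

**(P)** A convex function on an open interval is the increasing limit of maxima of finitely many of its supporting lines.

## 2. What condition (E) says about calls

Extend $\beta$ and $\phi$ by zero to $x\le0$. The effect of a compensated jump of size $p$ on the function $d\mapsto d^+$ is

$$
b(d,p)=(d+p)^+-d^+-p\,1_{\{d>0\}}=
\begin{cases}(d+p)^+,&d\le0,\\ (d+p)^-,&d>0.\end{cases}
$$

The function $b$ is nonnegative, is $1$-Lipschitz in $p$, and vanishes when $|d|\ge|p|$. Define

$$
B_t(y,K)=\lambda(t)\int b\big(y-K,\phi(y,t,z)\big)\,m(dz).
$$

This is finite for $y\ne K$, because $b(d,p)\le p^2/|d|$.

**Lemma 2.** *Condition* (E) *implies the following two properties.*

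**(L)** *For each $t$ and $m$-almost every $z$, the function $\phi(\cdot,t,z)$ is $\ell_t(z)$-Lipschitz on $\mathbb R$, where $\sup_t\int\ell_t^2\,dm<\infty$.*

**(B)** *For all $t$ and $K$, the function $B_t(\cdot,K)$ is convex on $(-\infty,K)$ and on $(K,\infty)$.*

*Proof.* Fix $t$. A continuous nonnegative function that is convex wherever it is positive is convex. So $\phi^+$ and $\phi^-$ are convex in $x>0$. Their limits at $0+$ vanish for almost every $z$, by (A) and Fatou's lemma. For such $z$, both functions are convex and nondecreasing on $\mathbb R$, with slopes at most

$$
\ell_t(z)=\lim_{x\to\infty}|\phi(x,t,z)|/x .
$$

Fatou's lemma gives $\int\ell_t^2\,dm\le C$, which proves (L). Finally,

$$
b(y-K,\phi(y))=\begin{cases}(y-K+\phi^+(y))^+,&y<K,\\ (K-y+\phi^-(y))^+,&y>K.\end{cases}
$$

Both expressions are convex in $y$, which proves (B). ∎

## 3. The comparison argument

Write $U\le_{cx}V$ if $Eg(U)\le Eg(V)$ for all convex $g:(0,\infty)\to\mathbb R$.

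**Proposition 3.** *Let $(\tilde\beta,\tilde\phi,\tilde\lambda)\preceq(\beta,\phi,\lambda)$, and suppose that one of the two models satisfies* (L) *and* (B). *Let $\tilde X$ and $X$ be solutions on $[s,T]$ with bounded positive initial values $\tilde X_s\le_{cx}X_s$. Then $\tilde X_t\le_{cx}X_t$ for all $t\in[s,T]$.*

*Proof.* Both processes have the same constant mean, which we call $\bar x$.

**Step 1. Smoothed calls.** Fix $\varepsilon>0$. Choose a smooth probability density $\eta$, compactly supported in $(0,\varepsilon)$, such that

$$
r\,\eta(r)\le\varepsilon . \tag{2}
$$

This is possible because $\int_0^\varepsilon dr/r=\infty$. For $K\in\mathbb R$ put

$$
f_K(x)=\int(x-r-K)^+\eta(r)\,dr,\qquad D(K,t)=Ef_K(\tilde X_t)-Ef_K(X_t).
$$

Then $f_K''(x)=\eta(x-K)\ge0$ and $|f_K(x)-(x-K)^+|\le\varepsilon$.

The function $q_t(y)=E\eta(\tilde X_t-y)-E\eta(X_t-y)$ is a difference of two continuous probability densities with the same mean. Hence

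$$
D(K,t)=\int(y-K)^+q_t(y)\,dy=\int(K-y)^+q_t(y)\,dy. \tag{3}
$$

So $D(\cdot,t)$ is $C^2$, has second derivative $q_t$, and tends to $0$ at $\pm\infty$. It vanishes for $K\le-\varepsilon$. Therefore

$$
M(t)=\max_KD(K,t)
$$

is attained and is nonnegative. By hypothesis, $M(s)=0$. We shall show that $M=O(\varepsilon)$.

By (1),

$$
D(K,t)=D(K,s)+\int_s^tG(K,\tau)\,d\tau,\qquad G(K,t)=E\tilde L_tf_K(\tilde X_t)-EL_tf_K(X_t). \tag{4}
$$

For convex $f$, the function $p\mapsto f(x+p)-f(x)-pf'(x)$ is convex, nonnegative and zero at $p=0$. The ordering of the models thus gives $\tilde L_tf_K\le L_tf_K$. Consequently

$$
G(K,t)\le EL^\circ_tf_K(\tilde X_t)-EL^\circ_tf_K(X_t) \tag{5}
$$

for both choices $L^\circ=L$ and $L^\circ=\tilde L$.

Choose the model that satisfies (L) and (B). In Steps 2 and 3, the symbols $a,\phi,\lambda,\ell,B$ refer to that model, and we suppress $t$. Fix $\Lambda\ge C$ such that $\lambda\int\ell^2\,dm\le\Lambda$ at all times.

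**Step 2. The forward equation holds up to $O(\varepsilon)$.** For $x>0$, compare

$$
\begin{aligned}
L^\circ f_K(x)&=a(x)\,\eta(x-K)+\lambda\iint b\big(x-r-K,\phi(x,z)\big)\,\eta(r)\,dr\,m(dz),\\
A_K(x)&:=a(K)\,\eta(x-K)+\lambda\iint b\big(x-r-K,\phi(x-r,z)\big)\,\eta(r)\,dr\,m(dz).
\end{aligned}
$$

The first terms vanish unless $K<x$. In that case, by (A) and (2), they differ by at most

$$
Cx\,(x-K)\,\eta(x-K)\le C\varepsilon x .
$$

In the second terms, the two jump sizes differ by at most $\ell r$, and each has absolute value at most $\ell x$. So the two values of $b$ differ by at most $\ell r$, and both vanish unless $|x-r-K|\le\ell x$. By (2), the $dr$-integrals differ by at most

$$
\int \ell\,r\eta(r)\,1_{\{|x-r-K|\le\ell x\}}\,dr\le2\ell^2\varepsilon x .
$$

Altogether, $|L^\circ f_K(x)-A_K(x)|\le3\Lambda\varepsilon x$. In particular, $A_K(X_t)$ and $A_K(\tilde X_t)$ are integrable.

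Substituting $y=x-r$ gives

$$
A_K(x)=a(K)\,\eta(x-K)+\int B(y,K)\,\eta(x-y)\,dy .
$$

So (5) and Tonelli's theorem yield

$$
G(K,t)\le a(K)\,q(K)+\int B(y,K)\,q(y)\,dy+6\Lambda\varepsilon\bar x, \tag{6}
$$

and the integral converges absolutely.

**Step 3. The worst strike.** Let $K$ maximise $D=D(\cdot,t)$. Then $D(K)=M$, $D'(K)=0$ and $q(K)=D''(K)\le0$. Thus the first term on the right of (6) is nonpositive.

By (3) and Taylor's formula, for every $k>K$,

$$
\int_K^\infty q\,dy=0,\qquad \int_K^\infty(y-K)\,q\,dy=M,\qquad \int_K^\infty(k-y)^+q\,dy=D(k)-M\le0. \tag{7}
$$

On $(K,\infty)$, the function $B(y,K)=\lambda\int(K-y-\phi(y,z))^+\,m(dz)$ is convex by (B). Its slopes are at most $\lambda\int(\ell-1)^+dm\le\Lambda$. By (P), it is an increasing limit of functions of the form

$$
h(y)=\alpha+\sigma\,(y-K)+\sum_{i=1}^nc_i\,(k_i-y)^+,\qquad \sigma\le\Lambda,\quad c_i\ge0,\quad k_i>K .
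$$

Each of these satisfies $\int_K^\infty hq\,dy\le\Lambda M$, by (7). Dominated convergence gives

$$
\int_K^\infty B(y,K)\,q(y)\,dy\le\Lambda M .
$$

On $(-\infty,K)$, the function $B(\cdot,K)$ is convex with slopes at least $-\Lambda$. The mirror-image argument, using the second formula in (3), gives the same bound for that half-line. Hence, at every maximising strike,

$$
G(K,t)\le2\Lambda M(t)+6\Lambda\varepsilon\bar x. \tag{8}
$$

**Step 4. Gronwall's lemma.** Apply the bound in (1) to $f_K$ and to $f_K-f_{K'}$. It shows that, for our fixed $\varepsilon$, the function $G$ is bounded and is Lipschitz in $K$ uniformly in $t$.

By (4), $M$ is therefore Lipschitz. Also, for almost every $t$, we have $\partial_tD(K,t)=G(K,t)$ for all rational $K$, and hence for all $K$.

Take such a $t\in(s,T)$ at which $M$ is differentiable, and let $K$ be a maximising strike. The function $M(\cdot)-D(K,\cdot)$ is nonnegative and vanishes at $t$, so $M'(t)=G(K,t)$. Now (8), $M(s)=0$ and Gronwall's lemma give

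$$
M(t)\le3\varepsilon\bar x\,e^{2\Lambda T}\qquad(s\le t\le T).
$$

Letting $\varepsilon\to0$, we obtain $E(\tilde X_t-K)^+\le E(X_t-K)^+$ for every $K$.

A maximum of finitely many affine functions is an affine function plus a nonnegative combination of calls. Since the means agree, (P) and monotone convergence give $\tilde X_t\le_{cx}X_t$. ∎

**Proof of Theorem 1.** By Lemma 2, we may apply Proposition 3. For part 2, take $\tilde X_s=X_s=x$.

For part 1, take the two models to be equal, and fix $x,y>0$ and $\theta\in(0,1)$. Let $\tilde X_s=\theta x+(1-\theta)y$. Let $X_s$ equal $x$ or $y$ with probabilities $\theta$ and $1-\theta$, independently of the noise. Jensen's inequality gives $\tilde X_s\le_{cx}X_s$. Therefore

$$
u(\theta x+(1-\theta)y,s)=Eg(\tilde X_T)\le Eg(X_T)=\theta u(x,s)+(1-\theta)u(y,s).\qquad∎
$$

## 4. The local criterion and a converse

This section is not needed for Theorem 1. Assume the finite-activity hypotheses (M1)–(M4) of [ET1]:

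* $m$ is Lebesgue measure on $[0,1]$;
* $\beta$, $\lambda$ and each $\phi(\cdot,\cdot,z)$ are continuous;
* $\beta$ and $\phi$ are Lipschitz in $x$ uniformly in $(t,z)$, and $|\beta|+|\phi|\le Cx$;
* $\phi>\gamma x$ for some $\gamma>-1$.

Then (A) and (L) hold. We no longer assume (E).

A model with coefficients that are $C^2$ in $x$ is called *locally convexity preserving* (LCP) if $(L_tf)''(x_0)\ge0$ whenever $f$ is convex and $f''(x_0)=0$. Here $f$ ranges over $C^4$ functions with $f,f',f''$ of polynomial growth. Under additional regularity assumptions, LCP is sufficient [ET1, Theorem 4.3] and necessary [ET2] for preservation of convexity.

**Theorem 4.** *Under* (M1)–(M4), *the following are equivalent.*

* **(a)** *The function $x\mapsto E_{x,s}\,g(X_t)$ is convex for all convex $g$ and all $s\le t\le T$.*
* **(b)** *For every $t$ and every smooth convex $f:\mathbb R\to\mathbb R$ with $f''$ compactly supported, $L_tf$ is convex on each open interval $I\subset(0,\infty)$ on which $f$ is affine.*
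* **(c)** *Condition* (B) *holds.*

*In particular, every LCP model preserves convexity.*

*Proof.* (c)⇒(a). Apply Proposition 3 exactly as in the proof of Theorem 1, part 1.

(a)⇒(b). Since $f$ is affine on $I$, the function

$$
x\mapsto\frac{E_{x,s}f(X_t)-f(x)}{t-s}
$$

is convex on $I$. The map $(x,t)\mapsto L_tf(x)$ is continuous and $X$ is right-continuous. So, by (1) and dominated convergence, the quotient tends to $L_sf(x)$ as $t\downarrow s$. This proves (b) at times $s<T$, and continuity gives it at $T$.

(b)⇒(c). The function $f_K$ of Step 1 is affine on $(-\infty,K)$ and on $(K+\varepsilon,\infty)$. For fixed $x>0$ with $x\ne K$, and for small $\varepsilon$,

$$
L_tf_K(x)=\int B_t(x,K+r)\,\eta(r)\,dr .
$$

This tends to $B_t(x,K)$ as $\varepsilon\to0$, since $B_t(x,\cdot)$ is continuous away from $x$. Hence $B_t(\cdot,K)$ is convex on each component of $(0,\infty)\setminus\{K\}$. It is nonnegative and vanishes on $(-\infty,0]$. It also tends to $0$ at $0+$, because $b(d,p)\le|p|$. This gives (B).

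Finally, LCP gives $(L_tf)''\ge0$ on any interval where $f$ is affine. So it implies (b). ∎

## References

Theorem numbers for [ET1] refer to the arXiv version.

[Ap] D. Applebaum, *Lévy Processes and Stochastic Calculus*, 2nd ed., Cambridge University Press, 2009.

[BC] A. Bentata and R. Cont, Forward equations for option prices in semimartingale models, *Finance Stoch.* 19 (2015); arXiv:1001.1380.

[BG] B. Bian and P. Guan, Convexity preserving for fully nonlinear parabolic integro-differential equations, *Methods Appl. Anal.* 15 (2008), 39–52.

[BGW] Y. Bergman, B. Grundy and Z. Wiener, General properties of option prices, *J. Finance* 51 (1996), 1573–1610.

[BLU] J. Backhoff, A. Ley and C. Unterberger, On propagation of (strong-)convexity by real martingale diffusions, arXiv:2612.05905 (2026).

[BR] J. Bergenthum and L. Rüschendorf, Comparison of semimartingales and Lévy processes, *Ann. Probab.* 35 (2007); arXiv:math/0703793.

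[D] B. Dupire, Pricing with a smile, *Risk* 7 (1994), 18–20.

[EJS] N. El Karoui, M. Jeanblanc-Picqué and S. Shreve, Robustness of the Black and Scholes formula, *Math. Finance* 8 (1998), 93–126.

[ET1] E. Ekström and J. Tysk, Properties of option prices in models with jumps, *Math. Finance* 17 (2007), 381–397; arXiv:math/0509232.

[ET2] E. Ekström and J. Tysk, Convexity preserving jump-diffusion models for option pricing, *J. Math. Anal. Appl.* 330 (2007); arXiv:math/0601526.

[H] D. Hobson, Volatility misspecification, option pricing and superreplication via coupling, *Ann. Appl. Probab.* 8 (1998), 193–205.

[JP] B. Jourdain and G. Pagès, Convex ordering of solutions to one-dimensional SDEs, arXiv:2312.09779.

[K] V. Kolokoltsov, Stochastic monotonicity and duality of $k$th order with application to put-call symmetry of powered options, *J. Appl. Probab.* 52 (2015); arXiv:1405.3894.

[P] G. Pagès, Convex order for path-dependent derivatives: a dynamic programming approach, arXiv:1407.6348.

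[YW] T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, *J. Math. Kyoto Univ.* 11 (1971), 155–167.
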